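\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{THE DIRECTION OF THE CASIMIR FORCE\\ ON A SINGLE PLATE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin plate in an external potential feels a vacuum force, which in solved examples points towards higher potential. It is proved here that one sign law holds for every non-negative, non-constant potential, at any plate strength and temperature: the uphill components of the force, added over the finitely many points where the potential crosses a given level, have a positive sum. Among potentials with isolated turning points, those that push every plate uphill everywhere are classified. The law is also proved for the electromagnetic force on a conducting sheet in a stratified dielectric, and for a weakly coupled particle in a potential without any symmetry.
\end{abstract}

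The Casimir force is usually thought of as acting between two bodies \cite{Casimir}. In an inhomogeneous background one body is enough. Hoodbhoy \cite{Hoodbhoy} solved the problem of a scalar field in the potential $b|x|$ with a single Dirichlet plate, and found by numerical integration that the plate is driven away from the origin. Jaffe and Scardicchio \cite{JS} went on to treat weak, slowly varying and several exactly solvable potentials. In each case the plate was pushed towards higher potential, an effect they named Casimir buoyancy. They knew of no argument for this sign, and asked whether it is universal. Both papers also anticipated an electromagnetic counterpart. This note supplies the general law. Choose a value of the potential, place the plate in turn at each point where that value is crossed, and record the uphill component of the force. Individual components can be negative, but we shall prove that their sum is positive, for the scalar field and for the Maxwell field.\footnote{Earlier general results on the direction of such forces rely on reflection in a plane \cite{KK,EH}, or on a homogeneous ambient medium, as in the Earnshaw theorem of Rahi, Kardar and Emig \cite{RKE}. The studies of inhomogeneous backgrounds in Refs.~\cite{Li,PT} concern the interaction of two surfaces, and subtract the single-surface force that is our subject.}

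We begin with a real scalar field in one space dimension, with $\hbar=c=1$ and
\[
L=\tfrac12(\partial_\mu\phi)^2-\tfrac12\left[V(x)+\lambda\delta(x-a)\right]\phi^2 .
\]
The potential $V$ includes any mass term. It is non-negative and locally Lipschitz, and may be unbounded. The plate has strength $0<\lambda\le\infty$, where $\lambda=\infty$ means $\phi(a)=0$. At imaginary frequency $K>0$ put $W=K^2+V$, and let $u_\pm$ be the positive solutions of $u''=Wu$ that decay at $\pm\infty$, normalized to unit Wronskian. The Green's function without the plate is $G(x,y)=u_+(x_>)u_-(x_<)$. The logarithmic derivatives $p=-u_+'/u_+$ and $q=u_-'/u_-$ obey
\begin{equation}
p'=p^2-W,\qquad q'=W-q^2, \label{ric}
\end{equation}
and $g(a)=G(a,a)=1/(p+q)$ obeys $g'=(q-p)g$. The plate multiplies the fluctuation determinant by $1+\lambda g$, so the force on it is (Eq.~2.14 of Ref.~\cite{JS})
\begin{equation}
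F(a)=\int_0^\infty\frac{dK}{2\pi}\,f(a),\qquad
f=-\partial_a\ln(1+\lambda g)=h\,(p-q), \label{force}
\end{equation}
where $h=\lambda/(\lambda+p+q)$ lies in $(0,1]$. For a Dirichlet plate $h=1$, and $-q$ and $-p$ are the stresses below and above the plate, which Ref.~\cite{Hoodbhoy} expressed through Airy functions.

To see that $F$ is finite, recall the variational principle
\begin{equation}
p(a)=\min_{u(a)=1}\int_a^\infty dx\,\left(u'^2+Wu^2\right), \label{var}
\end{equation}
whose minimizer is $u_+/u_+(a)$. The same formula on $(-\infty,a)$ gives $q$. Thus $p,q\ge K$, and each increases strictly when $W$ is raised on its own side of the plate. Suppose that $\kappa_1^2\le W\le\kappa_2^2$ within a distance $\ell$ of $a$. Discarding the integral beyond that distance gives a lower bound, and making $u$ vanish there gives an upper bound:
\begin{equation}
\kappa_1\tanh\kappa_1\ell\ \le\ p(a),\,q(a)\ \le\ \kappa_2\coth\kappa_2\ell . \label{bounds}
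\end{equation}
Hence $p-q$ is bounded at small $K$. At large $K$ choose $\ell=W(a)^{-1/4}$. The Lipschitz condition allows $\kappa_2^2-\kappa_1^2=O(\ell)$, and so $p-q=O(W(a)^{-3/4})$, locally uniformly in $a$. The force is therefore finite and continuous in $a$.\footnote{For $V=b|x|$ the estimate is uniform at large $a$ and shows that $F\to0$, in agreement with the WKB formula of Ref.~\cite{JS}. The monotonic growth reported in Ref.~\cite{Hoodbhoy}, where $a^2F$ is plotted, cannot hold for $F$ itself.}

The simplest guess for a general law is $FV'\ge0$, and it is worth seeing first why this fails. To first order in the departure of $V$ from a constant, the force is a smoothed version of $V'$, and smoothing can displace a zero. For an exact example, take the lopsided wedge $V=b_+x$ for $x>0$ and $V=b_-|x|$ for $x<0$, with $b_+>b_->0$. By Eq.~\ref{var}, $p(0)>q(0)$ at every frequency, so $F(0)>0$. By continuity a plate slightly to the left of the origin is also pushed to the right, which is downhill. A law valid for all potentials must therefore relate the forces at different points.

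We say that $V$ \emph{crosses the level $v$} at $a_1<\dots<a_N$, with $N\ge1$, if the $N+1$ intervals into which these points cut the line are alternately \emph{high} ($V\ge v$ throughout) and \emph{low} ($V\le v$ throughout). Either kind may come first, and $V$ is otherwise arbitrary within each interval. Put $s_i=+1$ if the interval to the right of $a_i$ is high and $s_i=-1$ if it is low. Then $s_iF(a_i)$ is the uphill component of the force on a single plate at $a_i$.

The argument rests on the amount by which the plate reduces $\langle\phi^2(y)\rangle$ at frequency $K$,
\begin{equation}
\rho(a,y)=\frac{\lambda\,G(a,y)^2}{1+\lambda g(a)}=\frac{h\,G(a,y)^2}{g(a)} .
\end{equation}
We study it as a function of the position of the plate, with $p,q,f,g,h$ and $W$ evaluated at $a$. Logarithmic differentiation gives
\begin{equation}
\partial_a\rho=
\begin{cases}
\phantom{-}(2q+f)\,\rho>0, & a<y,\\
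-(2p-f)\,\rho<0, & a>y,
\end{cases} \label{slope}
\end{equation}
where the signs follow from $2q+f=(2-h)q+hp$ and $2p-f=(2-h)p+hq$. From Eq.~\ref{ric} one has $h'=-h(1-h)(p-q)$, and hence
\[
f'=h(p^2+q^2-2W)-h(1-h)(p-q)^2=f^2+2h(pq-W).
\]
For $a<y$ the ratio $\partial_a^2\rho/\rho$ equals $(2q+f)^2+2q'+f'$, and for $a>y$ it equals $(2p-f)^2-2p'+f'$. On substituting for the derivatives, the terms combine into
\begin{equation}
\frac{\partial_a^2\rho}{2\rho}=hpq+(1-h)W+
\begin{cases}
(q+f)^2, & a<y,\\
(p-f)^2, & a>y .
\end{cases} \label{convex}
\end{equation}
The right side is positive. Whatever the potential, $\rho$ is a strictly convex function of $a$ on each side of $y$.

Next we need the response of the force to a change of potential. For the moment let all potentials be bounded. Piecewise continuity is enough for this step, with Eqs.~\ref{ric} and \ref{convex} holding between the jumps. Subtracting the Riccati equations of two potentials $V$ and $\tilde V$, and using the boundedness of $p$ and $\tilde p$, gives
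\[
\tilde p(a)-p(a)=\int_a^\infty dy\,\bigl(\tilde V(y)-V(y)\bigr)\exp\Bigl[-\int_a^y dx\,(\tilde p+p)\Bigr].
\]
The exponential is at most $e^{-2K(y-a)}$. By dominated convergence, $p(a)$ is continuously differentiable along any straight segment of non-negative potentials, with $\delta p=g^{-2}\int_a^\infty dy\,G(a,y)^2\,\delta V(y)$. The same integral over $y<a$ gives $\delta q$. Since $\partial f/\partial p=hg(2q+f)$ and $\partial f/\partial q=-hg(2p-f)$, comparison with Eq.~\ref{slope} shows that $\delta f=\int dy\,\partial_a\rho\,\delta V$. Therefore
\begin{equation}
\delta\sum_i s_if(a_i)=\int dy\,w(y)\,\delta V(y),\qquad
w(y)=\sum_i s_i\,\partial_a\rho(a_i,y). \label{response}
\end{equation}

Let $y$ lie inside a high interval, and take the points $a_i<y$ in order of increasing distance from $y$. Their signs $s_i$ run $+,-,+,\dots$, while by Eqs.~\ref{slope} and \ref{convex} the slopes $\partial_a\rho(a_i,y)$ are positive and strictly decreasing. For the points $a_i>y$ the signs run $-,+,-,\dots$, and the slopes are negative and strictly decreasing in magnitude. Each group, if not empty, is an alternating sum whose terms decrease in magnitude and whose first term is positive. Hence $w(y)>0$. For $y$ in a low interval all the signs are reversed, and $w(y)<0$.

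Now switch on the potential along the segment $V_t=v+t(V-v)$, $0\le t\le1$, and let $w_t$ be the corresponding kernel. Every $V_t$ is non-negative, and at $t=0$ we have $p=q$ and $f=0$. Wherever $V\ne v$, the kernel $w_t$ has the sign of $V-v$. Integrating Eq.~\ref{response} gives the exact identity
\begin{equation}
\sum_i s_if(a_i)=\int_0^1dt\int dy\,|w_t(y)|\,|V(y)-v| , \label{mode}
\end{equation}
whose right side is positive unless $V$ is constant.

If $V$ is unbounded, apply this to $\min(V,M)$ with $M>v$. Raising $M$ raises the potential only in the high intervals, so by Eq.~\ref{response} the sum is a positive, non-decreasing function of $M$. It also converges to the sum for $V$. Indeed, if $V\le M$ on $[a,a+\ell]$, the difference $d=p-p_M\ge0$ obeys $d'=(p+p_M)d\ge d^2$ there, and it can stay finite over the length $\ell$ only if $d(a)\le1/\ell$. Thus $p_M\to p$, and likewise $q_M\to q$.

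It remains to integrate over $K$. At temperature $T$, where the force derives from the free energy, $\int dK/2\pi$ is replaced by $T\sum_{n\ge0}$ over $K=2\pi nT$. The $n=0$ term has weight $\frac12$ and is the limit $K\to0$, so it is non-negative. We have proved our main result.
\begin{quote}
\emph{If a non-constant, locally Lipschitz potential $V\ge0$ crosses a level at $a_1,\dots,a_N$, then for every $0<\lambda\le\infty$ and every $T\ge0$,}
\begin{equation}
\sum_{i=1}^N s_iF(a_i)>0 . \label{law}
\end{equation}
\end{quote}

The case $N=1$ shows that a monotone potential pushes the plate uphill at every position. The case $N=2$ does the same for any symmetric well or barrier, away from its centre, because the two terms are then equal. This contains the repulsion found for $b|x|$. These two cases can also be read directly from Eq.~\ref{var}, but Eq.~\ref{law} needs no symmetry and allows any number of wells. If $V$ is continuously differentiable and $V'$ has bounded support, almost every level in its range is crossed finitely often, with $s_i=\mathrm{sgn}\,V'(a_i)$. Integration over $v$ then gives $\int da\,F(a)V'(a)>0$, so the rejected guess is true on average.

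No other weighting of the terms gives a general law. Suppose that fixed numbers $\gamma_i$ satisfy $\sum_i\gamma_is_iF(a_i)\ge0$ at $T=0$ for all crossings with a given pattern of signs. Let $V$ equal $v>0$ except for one bump or dip, of the sign allowed in the interval to the left of $a_j$. Place $a_j$ to the right of this feature, let $a_{j+1}\to a_j$, and send the other points to $\pm\infty$, where $F\to0$ by Eq.~\ref{bounds}. The weighted sum tends to $(\gamma_j-\gamma_{j+1})s_jF(a_j)$, and $s_jF(a_j)>0$ by the case $N=1$. Hence $\gamma_j\ge\gamma_{j+1}$. The mirror construction gives the opposite inequality, so all the $\gamma_i$ are equal.

We can also decide when the sum is unnecessary. Call $V$ \emph{buoyant} for a given plate if, at $T=0$, $F\ge0$ wherever $V$ increases and $F\le0$ wherever $V$ decreases. Assume that $V$ is strictly monotone between its turning points, and that a bounded interval contains only finitely many of these. By continuity, buoyancy requires $F(x_0)=0$ at each turning point $x_0$. With $D=p-q$ and $r=p+q$, Eq.~\ref{force} reads
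\begin{equation}
\frac{F(x_0)}{\lambda}=\int_0^\infty\frac{dK}{2\pi}\,\frac{D(x_0,K)}{\lambda+r(x_0,K)} . \label{stieltjes}
\end{equation}
By Eq.~\ref{var}, $p$ and $q$ are strictly increasing and concave in $K^2$, and hence continuous. We may therefore use $r$ as the integration variable, and Eq.~\ref{stieltjes} becomes the Stieltjes transform of a finite signed measure. Such a transform is analytic in $\lambda$ off the negative axis and determines its measure. If its zeros accumulate at a point of $(0,\infty)$, it follows that $p(x_0)=q(x_0)$ for all $K$.

Now $-p(x_0)$ and $-q(x_0)$ are the Weyl functions, at energy $-K^2$, of the half-line potentials $V(x_0+x)$ and $V(x_0-x)$, $x>0$. Being analytic, they agree at all complex energies. The Borg--Marchenko theorem \cite{BM} states that a real, locally integrable potential on a half-line, in the limit-point case at infinity, is determined almost everywhere by its Weyl function. Non-negative potentials are in the limit-point case, so $V$ is symmetric about $x_0$.

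A potential that is symmetric about all its turning points is monotone if it has none, and is a symmetric well or barrier if it has one. These are buoyant, as we have seen. If it has more, it is the periodic function obtained by repeatedly reflecting one monotone piece. To treat this last case, note that Eq.~\ref{ric} gives $r'=rD$ and $D'=\frac12(r^2+D^2)-2W$, so that
\begin{equation}
-\left(D'/r\right)'+rD=2V'/r .
\end{equation}
Take a half-period on which $V$ increases. By symmetry $D$ vanishes at both ends. Multiplying by $\min(D,0)$ and integrating gives $\int_{D<0}dx\,(D'^2/r+rD^2)\le0$. Hence $D\ge0$ and $F\ge0$ there, and the other half-periods follow by reflection. This completes the classification.
\begin{quote}
\emph{Among potentials that are strictly monotone between isolated turning points, three families are buoyant for every $\lambda$: the monotone ones, the symmetric single wells and barriers, and the periodic ones generated by reflecting a monotone piece. Every other such potential pushes the plate downhill somewhere, for all $\lambda\in(0,\infty)$ outside a discrete set.}
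\end{quote}

We turn to the electromagnetic field in three space dimensions. Consider a stratified medium with a bounded, piecewise continuous composition $\theta(z)$. Its permittivity $\varepsilon(K,\theta)$ and permeability $\mu(K,\theta)$ at imaginary frequency are continuous and lie between fixed positive constants. We assume that $\varepsilon$ increases strictly with $\theta$ and that $\mu$ does not increase, which includes the non-magnetic case. An isotropic sheet at $z=a$ has surface conductivity $\sigma(K,k)>0$, where $k$ is the transverse momentum, and $\sigma$ may differ between the two polarizations. Like $V$ above, the medium is held fixed when the sheet is displaced. In the gauge $A_0=0$ each mode has a Euclidean action proportional to
\[
\int dz\left[K^2\varepsilon\,|\mathbf A|^2+\mu^{-1}|\nabla\times\mathbf A|^2\right]+K\sigma\,|\mathbf A_\parallel(a)|^2 .
\]
Let $u$ be the tangential amplitude. In the TM polarization the normal component appears only in $K^2\varepsilon|A_z|^2+|u'-ikA_z|^2/\mu$, and integrating it out produces a factor independent of $a$. Both polarizations then take the form $\int dz\,(|u'|^2/Z+Y|u|^2)+\lambda|u(a)|^2$, with $\lambda=K\sigma$ and
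\begin{equation}
\begin{aligned}
\text{TE:}\quad & Z=\mu, & Y&=K^2\varepsilon+k^2/\mu,\\
\text{TM:}\quad & Z=\mu+k^2/(K^2\varepsilon),\qquad & Y&=K^2\varepsilon .
\end{aligned}
\end{equation}
The change of coordinate $dx=Z\,dz$ turns this into the scalar problem, with $W=Y/Z$ bounded above and below by positive constants. The force per unit area is accordingly
\begin{equation}
P(a)=\sum_{\mathrm{TE,TM}}\int_0^\infty\frac{dK}{2\pi}\int\frac{d^2k}{(2\pi)^2}\,Z(a)\,f . \label{pressure}
\end{equation}

The coordinate $x$ differs from mode to mode, but a crossing does not depend on the choice of coordinate. In both polarizations $Y$ increases strictly with $\theta$ and $Z$ does not increase. The high and low intervals of $\theta$ are therefore high and low intervals of $W$, for every mode at once. Moreover $Z(a_i)$ is the same at all the crossing points, because $\theta(a_i)$ is. It comes out of the sum, and Eq.~\ref{mode} applies to each mode.
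\begin{quote}
\emph{If a non-constant profile $\theta$ crosses a level at $a_1,\dots,a_N$ and is continuous at these points, every electromagnetic mode contributes positively to $\sum_is_iP(a_i)$. Thus}
\begin{equation}
\sum_{i=1}^N s_iP(a_i)>0 \label{em}
\end{equation}
\emph{whenever Eq.~\ref{pressure} converges, and also under any cutoff that weights the modes positively and independently of $a$.}
\end{quote}
In particular, a conducting sheet in a monotonically graded dielectric is pushed towards higher permittivity, whatever the profile and the conductivity. For a single interface next to a homogeneous gap, this reduces to the familiar sign rule of Dzyaloshinskii, Lifshitz and Pitaevskii \cite{DLP}.

Convergence is easily checked. Put $\kappa^2=YZ=k^2+\varepsilon\mu K^2$ at the sheet. Since $p,q\le\sup\sqrt W$, and $Y$ and $Z$ vary with $z$ only by bounded factors, we have $|Zf|\le Ch\kappa$ with a constant $C$. So $P$ is finite if the sheet becomes transparent fast enough for $h\kappa$ to be integrable. If $\theta$ is constant within a distance $\ell$ of the sheet, Eq.~\ref{bounds} gives $|Zf|\le2\kappa/\sinh2\kappa\ell$. In the homogeneous layers of an arbitrary multilayer, Eq.~\ref{em} therefore holds without any cutoff even for a perfect conductor. For a perfect mirror in a continuously graded region the force depends on the cutoff \cite{HS}, but the sign of the sum does not.

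Finally, the scalar law has a form that needs no planar symmetry. Let $V\ge0$ be a bounded, Lipschitz, non-constant function on $\mathbb R^3$. Let $S$ be a smooth closed surface with $V\ge v$ on one side and $V\le v$ on the other, where $v>0$, and let $\mathbf n$ be the normal pointing to the high side. Replace the plate by a point particle whose coupling $\alpha(K)>0$ to $\frac12\phi^2$ obeys $\int dK\,\alpha/(1+K)<\infty$. To first order in $\alpha$ its energy is $\int(dK/2\pi)\,\alpha\,[G_1-G_0](\mathbf a,\mathbf a)$. Here $G_t$ is the Green's function for $V_t$, and the subtracted term is independent of position. Since $\partial_tG_t=-G_t(V-v)G_t$, the force at a point $\mathbf a$ of $S$ is\footnote{With $R=|\mathbf a-\mathbf y|$ and $K_t^2=K^2+(1-t)v$, the maximum principle gives $0<G_t\le e^{-K_tR}/4\pi R$. The interior estimate $|\nabla u|\le C(\ell^{-1}\sup|u|+\ell\sup|\nabla^2u|)$ at the centre of a ball of radius $\ell$ \cite{GT}, used with $\ell=\min[R/2,(K^2+\sup V)^{-1/2}]$, then gives $|\nabla_{\mathbf a}G_t^2|\le C(1+R+KR)e^{-2K_tR}/R^3$. For $\mathbf a$ on $S$ we also have $|V(\mathbf y)-v|\le C\min(R,1)$. The integrals over $\mathbf y$ and $t$ thus converge absolutely and are bounded by $C/(1+K)$. In a difference quotient with step $\eta$, the ball $R<2\eta$ contributes at most $C\min(\eta,1/K)$, and outside it the mean value theorem and dominated convergence apply. This justifies both the differentiation and the exchange of integrals that follows.}
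\begin{equation}
\mathbf F(\mathbf a)=\int_0^\infty\frac{dK}{2\pi}\,\alpha\int_0^1dt\int d^3y\,\bigl(V(\mathbf y)-v\bigr)\,\nabla_{\mathbf a}G_t(\mathbf a,\mathbf y)^2 .
\end{equation}
The role of Eq.~\ref{convex} is now played by
\[
\nabla_{\mathbf a}^2\,G_t^2=2|\nabla_{\mathbf a}G_t|^2+2(K^2+V_t)\,G_t^2>0\qquad(\mathbf a\ne\mathbf y).
\]
The sign of a Laplacian is also the key to Ref.~\cite{RKE}. Here, however, the medium is inhomogeneous at the particle, and attracting and repelling regions are present together. Apply the divergence theorem to the side of $S$ that does not contain $\mathbf y$. Nothing comes from infinity, because $G_t$ decays exponentially. The flux of $\nabla_{\mathbf a}G_t^2$ along $\mathbf n$ is therefore positive when $\mathbf y$ is on the high side and negative when it is on the low side. This matches the sign of $V(\mathbf y)-v$, and so, to first order in the coupling,
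\begin{equation}
\oint_S dS\;\mathbf n\cdot\mathbf F>0 .
\end{equation}
Eq.~\ref{law} is the one-dimensional version of this flux law, valid at all couplings.

To summarize, Casimir buoyancy is universal when the force is summed over a level of the potential, and equal weights are the only ones for which this is so. For potentials with isolated turning points it holds point by point, for all plates, in just three families. The reason for the law is that the depletion of the vacuum fluctuations at any point is convex in the position of the plate, on either side of that point. The same fact fixes the sign for a conducting sheet in a stratified dielectric. Our proofs concern thin plates and non-negative potentials. They also leave open the electromagnetic force in a static gravitational field, which acts as a medium with $\varepsilon=\mu$ and pushes the two polarizations in opposite directions.

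\begin{thebibliography}{99}

\bibitem{Casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. 51 (1948) 793. The subject is reviewed by K. A. Milton, J. Phys. A 37 (2004) R209, hep-th/0406024.

\bibitem{Hoodbhoy} P. Hoodbhoy, ``The Casimir Effect Upon a Single Plate'', J. Phys. A 38 (2005) 10253, quant-ph/0411031.

\bibitem{JS} R. L. Jaffe and A. Scardicchio, ``Casimir Buoyancy'', JHEP 06 (2005) 006, hep-th/0501171.

\bibitem{KK} O. Kenneth and I. Klich, ``Opposites Attract: A Theorem about the Casimir Force'', Phys. Rev. Lett. 97 (2006) 160401; C. P. Bachas, J. Phys. A 40 (2007) 9089.

\bibitem{EH} A. El Soufi and E. M. Harrell, ``On the Placement of an Obstacle so as to Optimize the Dirichlet Heat Trace'', arXiv:1402.3900.

\bibitem{RKE} S. J. Rahi, M. Kardar and T. Emig, ``Constraints on Stable Equilibria with Fluctuation-Induced Forces'', Phys. Rev. Lett. 105 (2010) 070404, arXiv:0911.5364.

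\bibitem{Li} Y. Li, K. A. Milton, X. Guo, G. Kennedy and S. A. Fulling, ``Casimir Forces in Inhomogeneous Media: Renormalization and the Principle of Virtual Work'', arXiv:1901.09111.

\bibitem{PT} J. M. Mu\~noz-Casta\~neda, I. Cavero-Pel\'aez and G. Sancho-Garrido, arXiv:2609.31866; I. Cavero-Pel\'aez, B. G\'omez-L\'opez, J. M. Mu\~noz-Casta\~neda and G. Sancho-Garrido, ``Casimir Attraction and Repulsion in a Magnetic Domain-Wall Background'', arXiv:2611.14799.

\bibitem{BM} V. A. Marchenko, Dokl. Akad. Nauk SSSR 72 (1950) 457; G. Borg, Proc. 11th Scandinavian Congress of Mathematicians (1952) 276. For a short proof see C. Bennewitz, Commun. Math. Phys. 218 (2001) 131.

\bibitem{DLP} I. E. Dzyaloshinskii, E. M. Lifshitz and L. P. Pitaevskii, ``The General Theory of van der Waals Forces'', Adv. Phys. 10 (1961) 165.

\bibitem{HS} S. A. R. Horsley and W. M. R. Simpson, ``The Cutoff-Dependence of the Casimir Force within an Inhomogeneous Medium'', arXiv:1302.5390.

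\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983), Theorem 3.9.

\end{thebibliography}
\end{document}
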